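# Singular solutions of monotone second-order mean field games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Viscous mean field games with a convex Hamiltonian and the monotone coupling $m^\alpha$ have been conjectured to possess classical solutions for every $\alpha>0$ and every dimension $d$. We show that this is false. For every $\gamma>1$, all large $d$ and all $\alpha\ge C/d$, we construct an ergodic game on the torus with smooth data and no classical solution. Its Hamiltonian is an arbitrarily small relative perturbation of $|p|^\gamma/\gamma$ at infinity. The range of $\alpha$ matches the known regularity range up to a factor independent of $d$. For $\gamma\ge2$ and $\alpha\ge1$, we also prove nonexistence for the finite-horizon system with a smooth time-dependent potential.

## 1. Introduction

We consider the ergodic and finite-horizon systems of Lasry and Lions [14] on $\mathbb T^d$:

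$$-\Delta u+\mathbf H(x,Du)+\lambda=m^\alpha,\qquad \Delta m+\operatorname{div}(m\mathbf H_p(x,Du))=0,\qquad \int m=1,\tag{E}$$

$$\begin{cases}-\partial_tu-\Delta u+\mathbf H(t,x,Du)=m^\alpha, & u(T)=u_T,\\ \partial_tm-\Delta m-\operatorname{div}(m\mathbf H_p(t,x,Du))=0, & m(0)=m_0.\end{cases}\tag{P}$$

Here $m\ge0$, and $\mathbf H$ is smooth, convex in $p$, and grows like $|p|^\gamma$. We write $\gamma'=\gamma/(\gamma-1)$. A classical solution is one of class $C^2$ in space and $C^1$ in time, up to the boundary.

Classical solvability is well understood for regularizing couplings. That is also the setting of the quasi-stationary models of Mouzouni [16] and Camilli and Marchi [2], whose rest points are stationary mean field equilibria. For local couplings, it has remained open whether the equilibria themselves are smooth.

### Previous results

- For monotone local couplings there is a general theory of weak solutions [3, 18].
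- For the purely quadratic Hamiltonian, the Hopf–Cole transform gives smoothness for every $\alpha$ and $d$ (Cardaliaguet, Lasry, Lions and Porretta [4]).
- For (E), smoothness was proved for $\alpha<\gamma'/d$ by Pimentel and Voskanyan [17], and for $\alpha<\gamma'/(d-\gamma')$ by Cirant [6]. The best known range is
$$\alpha<\frac{\gamma'}{d-2-\gamma'},\tag{1.1}$$
due to Goffi and Pediconi [11] and based on maximal regularity as in [7]. Kong [13] treats variational solutions at the endpoint when $\gamma>2$.
- For (P), the ranges of Gomes, Pimentel and Sánchez-Morgado [12] and of Cirant and Goffi [8] also have size $O(1/d)$. For $\gamma=2$ the range is $\alpha<2/(d-2)$.

Cirant and Goffi [8] conjecture for (P) that no restriction on $\alpha$ is needed; see also [5, Remark 12]. Goffi's 2026 survey [10] lists the question as open for both systems. It conjectures a positive answer in every dimension for uniformly convex Hamiltonians of quadratic growth.

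### New results

Fix a smooth radial function $H_0$ with $D^2H_0>0$ and $H_0(p)=|p|^\gamma/\gamma$ for $|p|\ge1$. For $\gamma=2$ take $H_0=|p|^2/2$. Let $\Sigma$ be the origin if $d$ is even, and the last coordinate axis if $d$ is odd. Let $r$ be the distance to $\Sigma$.

**Theorem 1.** *Let $\gamma>1$ and $0<\delta<1$. There is $C_*=C_*(\gamma,\delta)$ with the following property. Whenever*
$$d\ge C_*,\qquad \alpha\ge C_*/d,$$
*there is an even function $H\in C^\infty(\mathbb R^d)$, positive and $\gamma$-homogeneous on $\{|p|\ge2\}$, such that*
$$(1-\delta)D^2H_0\le D^2H\le(1+\delta)D^2H_0\tag{1.2}$$
*and the following hold.*

*(a) In a ball $B$ centred at the origin, the system*
$$-\Delta u+H(Du)=m^\alpha,\qquad \Delta m+\operatorname{div}(m\,DH(Du))=0\tag{1.3}$$
*has a distributional solution, smooth off $\Sigma$, with*
$$m\asymp r^{-\gamma'/\alpha},\qquad |Du|\asymp r^{1-\gamma'},\qquad m^{\alpha+1}+m|Du|^\gamma\in L^1(B).$$
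*If $d$ is even, no classical solution has the same boundary values.*

*(b) There are $b\in C^\infty(\mathbb T^d;\mathbb R^d)$ and $V\in C^\infty(\mathbb T^d)$ such that (E), with $\mathbf H=H(p)+b(x)\cdot p-V(x)$, has no classical solution.*

**Theorem 2.** *In Theorem 1, suppose also that $\gamma\ge2$ and $\alpha\ge1$. Let $T>0$, let $u_T$ be smooth, and let $m_0$ be a smooth probability density. There is $V\in C^\infty([0,T]\times\mathbb T^d)$ such that (P), with $\mathbf H=H(p)-V(t,x)$, has no classical solution.*

Theorem 1(b) disproves the stationary conjecture of [10]. It also shows that the order $1/d$ in (1.1) cannot be improved for general convex Hamiltonians. The quasi-stationary dynamics with these data has no classical rest point.

Both theorems apply to the linear coupling $m$ with $(1-\delta)I\le D^2H\le(1+\delta)I$. So the regularity in all dimensions given by Hopf–Cole does not survive small perturbations of the Hamiltonian.

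The results have three limitations. The constant $C_*$ is not explicit. The exactly isotropic Hamiltonian $|p|^\gamma$ with $\gamma\ne2$ is not decided. The potential in Theorem 2 depends on time, whereas [8, 10] state the parabolic question for autonomous Hamiltonians.

### Method

We look for a homogeneous solution with the symmetry $O(n)\times O(n)$ of the Simons cone [1]. As in counterexamples in the calculus of variations [19], the convex function is adapted to the solution.

As $d\to\infty$, the profile equations become a singular first-order system, which we solve in Section 3. The return to finite $d$ is a singular perturbation that loses derivatives at one point. Section 4 avoids the loss by working with functions holomorphic near that point. Section 5 proves Theorem 1.

Section 6 steers smooth data to the singular state, using a monotone feedback on growing frequency ranges and shrinking time intervals. That scheme is inspired by control theory for the heat equation [9, 15].

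## 2. The profile equations

In Sections 2–4, $d=2n\ge4$ and $E=\operatorname{diag}(I_n,-I_n)$. For $0<c<1$ and $h\in C^\infty[-1,1]$, define
$$\mathcal H(p)=\frac1\gamma N^{\gamma/2}h(\zeta),\qquad \zeta=\frac{Ep\cdot p}{|p|^2},\qquad N=|p|^2(1+c\zeta).\tag{2.1}$$
These three sections prove the following.

**Proposition 3.** *Given $\gamma>1$ and $\delta_0>0$, there is $C_0$ with the following property. For every even $d\ge C_0$ and every $\alpha\ge C_0/d$, there are $c,h$ with*
$$\|(1+c\zeta)^{\gamma/2}h(\zeta)-1\|_{C^2[-1,1]}<\delta_0\tag{2.2}$$
*such that (1.3), with $\mathcal H$ in place of $H$, has a smooth solution in $\mathbb R^d\setminus\{0\}$. The density $m$ is positive and homogeneous of degree $-\gamma'/\alpha$. The gradient $Du$ is nowhere zero and homogeneous of degree $1-\gamma'$.*

Put
$$r=|x|,\qquad e=x/r,\qquad \xi=Ee\cdot e\in[-1,1],\qquad \tau=Ee-\xi e.$$
Then $\tau\perp e$, $|\tau|^2=1-\xi^2$, $D\xi=2\tau/r$ and $\operatorname{div}\tau=-d\xi/r$. Hence, for functions $A,G$ of $\xi$,
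$$\operatorname{div}\big(r^k(Ae+G\tau)\big)=r^{k-1}\big((d-1+k)A-d\,\mathcal S_dG\big),\qquad \mathcal S_dG:=\xi G-\tfrac2d(1-\xi^2)G'.\tag{2.3}$$

For $p=Ae+G\tau$ we have
$$|p|^2=A^2+(1-\xi^2)G^2,\qquad Ep=\big(\xi A+(1-\xi^2)G\big)e+(A-\xi G)\tau.$$
Substitute these expressions in (2.1) and in
$$D\mathcal H(p)=N^{\gamma/2-1}\Big[h\,(p+cEp)+\tfrac2\gamma(1+c\zeta)h'\,(Ep-\zeta p)\Big].\tag{2.4}$$
This defines functions $U,P,Q$ of $(\xi,A,G)$ such that
$$\mathcal H(p)=U,\qquad D\mathcal H(p)=Pe+Q\tau.$$
They are independent of $d$, linear in $h$, and smooth for $\xi\in[-1,1]$, $A\ne0$.

Set $\beta=2-\gamma'<1$ and $\varepsilon=1/(\alpha d)$. The profile equations are
$$A'=\tfrac\beta2G,\qquad F'=\tfrac12FY,\qquad \mathcal S_dG=\Phi_1,\qquad \mathcal S_d(Y+Q)=\Phi_2,\tag{2.5}$$
where
$$\begin{aligned}\Phi_1&=F+(1-\gamma'/d)A-\varepsilon U,\\ \Phi_2&=(1-2/d-\gamma'\varepsilon)(P-\gamma')+\varepsilon(1-\xi^2)Y(Y+Q).\end{aligned}$$

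**Lemma 4.** *Suppose that $A,F\in C^1[-1,1]$ and $G,Y\in C[-1,1]\cap C^1(-1,1)$ solve (2.5), with $A<0<F$. Then*
$$u=\alpha^{1-\gamma'}\Big(\frac{r^\beta}2\int_0^\xi G+A(0)\int_1^rt^{\beta-1}dt\Big),\qquad m=\big(d\,\alpha^{1-\gamma'}r^{-\gamma'}F\big)^{1/\alpha}$$
*is a solution of the kind described in Proposition 3.*

*Proof.* We have $Du=(\alpha r)^{1-\gamma'}(Ae+G\tau)\neq0$. Where $|\xi|<1$, formula (2.3) gives
$$-\Delta u+\mathcal H(Du)=d\,\alpha^{1-\gamma'}r^{-\gamma'}\big(\mathcal S_dG-(1-\gamma'/d)A+\varepsilon U\big)=m^\alpha.$$
Next, $Dm=\frac m{\alpha r}(-\gamma'e+Y\tau)$, so
$$J:=Dm+m\,D\mathcal H(Du)=\frac m{\alpha r}\big((P-\gamma')e+(Y+Q)\tau\big).$$
The product rule and (2.3) give
$$\operatorname{div}J=\frac{d\,m}{\alpha r^2}\big(\Phi_2-\mathcal S_d(Y+Q)\big)=0.$$

The functions $u,m$ are $C^1$ in $\mathbb R^d\setminus\{0\}$, and $\{|\xi|=1\}$ has codimension $n\ge2$. Both equations therefore hold in distributions in $\mathbb R^d\setminus\{0\}$. Since $\mathcal H$ is smooth on the range of $Du$, elliptic regularity gives $u\in C^{2,a}_{\rm loc}$, then $m\in C^{2,a}_{\rm loc}$, and smoothness follows by iteration. ∎

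## 3. The limiting profile

Put $R=P-\xi Q$. For $1/d=\varepsilon=0$, system (2.5) becomes
$$F=\xi G-A,\qquad A'=\tfrac\beta2G,\qquad 2\xi F'/F=R-\gamma'.\tag{3.1}$$
Write $\widetilde R(\xi,F,G)=R(\xi,\xi G-F,G)$. By (2.4),
$$\widetilde R=N^{\gamma/2-1}\Big[h\,(cG-F)+\tfrac2\gamma(1+c\zeta)h'\,(G+\zeta F)\Big],\tag{3.2}$$
where now
$$|p|^2=G^2-2\xi FG+F^2,\qquad |p|^2\zeta=\xi(G^2+F^2)-2FG.$$
The function $\widetilde R$ is positively homogeneous of degree $\gamma-1$ in $(F,G)$.

On the ray $F=cG>0$ we have $\zeta=Z(\xi)$ and
$$\widetilde R(\xi,cG,G)=G^{\gamma-1}\kappa(\xi)\,h'(Z(\xi)),\tag{3.3}$$
where
$$Z(\xi)=\frac{(1+c^2)\xi-2c}{1+c^2-2c\xi},\qquad \kappa=\tfrac2\gamma\big[(1-c^2)(1-c\xi)\big]^{\gamma/2-1}(1+cZ)^2>0.$$
The Möbius map $Z$ is an increasing diffeomorphism of $[-1,1]$.

### An explicit solution on $[-1,c/4]$

Let $q_0(\xi)=1-\xi/c$. Take a smooth function $0\le\chi\le1$ equal to $1$ on $[-1,c/4]$ and to $0$ on $[c/2,1]$. Define $h_1\in C^\infty[-1,1]$ by
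$$h_1(-1)=0,\qquad h_1'(Z(\xi))=\gamma'\chi\,q_0^{\gamma/2-1}/\kappa,$$
where the right side is zero for $\xi\ge c/2$. In this section $h=1+\eta h_1$, with $\eta>0$ small. We first fix $c$ so small that (2.2) holds for all sufficiently small $\eta$.

For $\xi<c$ put
$$G_w=\eta^{1-\gamma'}q_0^{-\gamma'/2},\qquad F_w=cG_w,\qquad A_w=-q_0F_w,\qquad R_w=\gamma'/q_0.$$
Direct differentiation shows that these functions satisfy (3.1) with $R_w$ in place of $R$. By (3.3),
$$\widetilde R(\xi,F_w,G_w)=\chi R_w.\tag{3.4}$$
They therefore solve (3.1) on $[-1,c/4]$. The function $F_w$ blows up at $\xi=c$. We now show that the cutoff $\chi$ prevents this for the true solution.

**Lemma 5.** *For small $\eta$, this solution extends to a smooth solution $(A_0,F_0,G_0)$ of (3.1) on $[-1,1]$ with $A_0<0<F_0$. Moreover, $\partial_GR(0,A_0(0),G_0(0))>0$.*

*Proof.* We claim that for small $\eta$, all $\xi\in[0,1]$ and all $F>0$,
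$$\partial_G\widetilde R(\xi,F,F/c)>0,\qquad \widetilde R(\xi,F,G)\le\widetilde R(\xi,F,F/c)\quad\text{if }G\le F/c,\ p\ne0.\tag{3.5}$$

By homogeneity take $F=1$. Choose an interval $[1/c-\iota,1/c]\subset(1,\infty)$ on which $\partial_G[N^{\gamma/2-1}(cG-1)]>0$ for all $\xi\in[0,1]$. On this interval, $\partial_G\widetilde R>0$ for small $\eta$. For $G\le1/c-\iota$, the bracket in (3.2) equals $cG-1+O(\eta)(1+|G|)$, which is negative for small $\eta$. Since $\widetilde R(\xi,1,1/c)\ge0$, the claim follows.

At $\xi=0$ we have $\partial_GR=\partial_G\widetilde R$, which gives the last assertion of the lemma.

For $\xi\ge c/4$, (3.1) is a regular ODE for $(A,F)$ in the open set $\{A<0<F\}$, with $G=(A+F)/\xi$. Consider its maximal solution and put
$$q=-A/F=1-\xi G/F.$$
Then $q\ge q_0$ is equivalent to $G\le F/c$, and
$$\xi q'=q(1-R/2)-\beta/2.\tag{3.6}$$

On $[c/4,c/2]$ we have
$$\xi(q-q_0)'=(q-q_0)(1-R/2)+\tfrac12q_0(R_w-R),\qquad \xi\Big(\log\frac F{F_w}\Big)'=\tfrac12(R-R_w).$$
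In the quadrant $\{q\ge q_0,\ F\le F_w\}$, (3.4) and (3.5) give
$$R\le(F/F_w)^{\gamma-1}\chi R_w\le R_w.$$
So the vector field points weakly into the quadrant along both of its sides. The field is locally Lipschitz, so the quadrant is forward invariant. In particular, $q\ge q_0\ge1/2$ on this interval.

On $[c/2,1]$, the inequality $q\ge1/2$ implies $q\ge q_0$, and then $R\le0$ by (3.3) and (3.5). At $q=1/2$, equation (3.6) therefore gives $\xi q'\ge(1-\beta)/2>0$. Thus $q\ge1/2$ as long as the solution exists.

It follows that $\xi(\log|A|)'=\frac\beta2(1-1/q)$ is bounded, so $|A|$ stays between two positive constants. Then $F\le2|A|$ and $G$ are bounded, and $|p|\ge|A|$ is bounded below. Hence $R$ is bounded, and so is $\log F$. The solution remains in a compact subset of $\{A<0<F\}$ and reaches $\xi=1$. ∎

We fix such an $\eta$ and put $Y_0=2F_0'/F_0$.

## 4. Return to finite dimension

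### The function space

The profile is analytic near $\xi=0$, and $h_1$ is analytic near $Z(0)$. So $U,P,Q$ extend holomorphically to a polydisc about $(0,A_0(0),G_0(0))$. The same polydisc works after any polynomial is added to $h$.

Choose $0<\rho<c/8$ so small that the graph of $(A_w,G_w)$ over the closed square
$$\Omega=\{\xi\in\mathbb C:\ |\operatorname{Re}\xi|+|\operatorname{Im}\xi|\le\rho\}$$
lies in this open polydisc. Let $X$ be the real Banach space of continuous functions on $[-1,1]\cup\Omega$ that are holomorphic inside $\Omega$ and real on $[-1,1]$, with the supremum norm. Then $A_0,F_0,G_0,Y_0\in X$. The operator $f\mapsto\int_0^\xi f$ is compact on $X$, by the Arzelà–Ascoli theorem.

Put $\nu=d/4$ and define
$$\ell_df=\frac{\int_{-1}^1(1-w^2)^{\nu-1}f(w)\,dw}{\int_{-1}^1(1-w^2)^{\nu-1}dw},\qquad \mathcal T_df(\xi)=\frac{2\nu}{(1-\xi^2)^\nu}\int_\xi^1(1-w^2)^{\nu-1}\big(f(w)-\ell_df\big)\,dw,$$
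using principal branches. This is the solution formula for Stein's equation for a beta distribution. Differentiation gives
$$\mathcal S_d\mathcal T_df=f-\ell_df\quad\text{on }(-1,1).\tag{4.1}$$
Put also $\ell_\infty f=f(0)$ and $\mathcal T_\infty f=(f-f(0))/\xi$.

**Lemma 6.** *The operators $\mathcal T_d:X\to X$ are uniformly bounded. For each $f\in X$, we have $\ell_df\to\ell_\infty f$ and $\mathcal T_df\to\mathcal T_\infty f$ in $X$ as $d\to\infty$.*

*Proof.* The functionals $\ell_d$ are probability measures that concentrate at $0$, so $\ell_df\to f(0)$.

By the maximum modulus principle, it suffices to estimate $\mathcal T_df$ on $\Gamma=\partial\Omega\cup([-1,1]\setminus\Omega)$. Let $\xi\in\Gamma\setminus\{1\}$ with $\operatorname{Re}\xi\ge0$. The other half is symmetric, because the endpoint $1$ in the definition of $\mathcal T_d$ may be replaced by $-1$.

Integrate from $\xi$ to $1$ along the path in $\Gamma$ on which $\operatorname{Re}w$ increases. Put $y=|1-w^2|$ and $y_0=|1-\xi^2|$. On an edge $w=x\pm i(\rho-x)$, $0\le x\le\rho$, we have
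$$\frac{d}{dx}y^2=-4\rho+2|w|^2(4x-2\rho)\le-4\rho+4\rho^3<0.$$
On $[\rho,1]$ we have $dy/dw\le-2\rho$. Thus $y$ decreases along the whole path, and $|dw|\le C|dy|$ with $C=C(\rho)$.

The kernel $k(w)=2\nu w(1-w^2)^{\nu-1}(1-\xi^2)^{-\nu}$ therefore satisfies $|k||dw|\le C\nu y^{\nu-1}y_0^{-\nu}|dy|$. Also $|w-\xi|\le C(y_0-y)$. Hence
$$\int k\,dw=1,\qquad \int|k||dw|\le C,\qquad \int|w-\xi||k||dw|\le Cy_0/\nu.\tag{4.2}$$
Now
$$\mathcal T_df(\xi)=\int k(w)\,\frac{f(w)-\ell_df}{w}\,dw,$$
and $|w|\ge\rho/2$ on $\Gamma$. The second estimate in (4.2) gives the uniform bound. Together with the uniform continuity of $f$, (4.2) also gives a continuous extension to $\xi=1$ and uniform convergence to $\mathcal T_\infty f$. ∎

### The nonlinear map

Let $h_2$ be a real polynomial, to be chosen in Lemma 7. For $z=(G,Y,\sigma,\theta)\in\mathcal X:=X^2\times\mathbb R^2$, put
$$A=A_0(0)+\frac\beta2\int_0^\xi G,\qquad F=\exp\Big(\sigma+\frac12\int_0^\xi Y\Big),\qquad h=1+\eta h_1+\theta h_2.$$
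Let $z_0=(G_0,Y_0,\log F_0(0),0)$. On a small fixed ball about $z_0$, define
$$\mathcal F_{d,\varepsilon}(z)=\big(G-\mathcal T_d\Phi_1,\ \ Y+Q-\mathcal T_d\Phi_2,\ \ \ell_d\Phi_1,\ \ \ell_d\Phi_2\big)\in\mathcal X.$$
By the choice of $\Omega$ and Lemma 6, these maps are well defined and bounded in $C^2$, uniformly in $d$ and in $0\le\varepsilon\le1$. By (4.1), each zero solves (2.5) and has the differentiability required in Lemma 4. By (3.1) and Lemma 6,
$$\mathcal F_{d,\varepsilon}(z_0)\to0\quad\text{as }(1/d,\varepsilon)\to0.\tag{4.3}$$

Denote variations at $z_0$ by dots. In operator norm, $D\mathcal F_{d,\varepsilon}(z_0)=L_d+O(1/d+\varepsilon)$, where for $d\le\infty$
$$L_d\dot z=\big(\dot G-\mathcal T_d(\dot A+\dot F),\ \ \dot Y+\dot Q-\mathcal T_d\dot P,\ \ \ell_d(\dot A+\dot F),\ \ \ell_d\dot P\big).$$
Here
$$\dot A=\frac\beta2\int_0^\xi\dot G,\qquad \dot F=F_0\Big(\dot\sigma+\frac12\int_0^\xi\dot Y\Big).\tag{4.4}$$
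The quantities
$$\dot A,\qquad \dot F,\qquad \dot P-P_G\dot G,\qquad \dot Q-Q_G\dot G\tag{4.5}$$
are compact linear functions of $\dot z$.

**Lemma 7.** *The polynomial $h_2$ can be chosen so that $L_\infty$ is injective.*

*Proof.* The equation $L_\infty\dot z=0$ is equivalent to
$$\xi\dot G-\dot A-\dot F=0,\qquad \xi\dot Y-R_A\dot A-R_G\dot G=\dot\theta R_\theta.\tag{4.6}$$
On $\Omega$, formula (3.3) gives $R_\theta=G_w^{\gamma-1}\kappa\,h_2'(Z)$.

*Choice of $h_2$.* Define $X_\Omega$ like $X$, but on $\Omega$ alone. The left sides of (4.6) define an operator $\mathcal M:X_\Omega^2\times\mathbb R\to X_\Omega^2$ acting on $(\dot G,\dot Y,\dot\sigma)$. It is a compact perturbation of
$$(\dot G,\dot Y,\dot\sigma)\mapsto(\xi\dot G,\ \xi\dot Y-R_G\dot G).$$
Multiplication by $\xi$ has index $-1$ on $X_\Omega$. So $\mathcal M$ is Fredholm of index $-1-1+1=-1$, and its range is closed and proper.

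The first component of $\mathcal M$ is onto. Indeed, given $f$, take $\dot G=(f-f(0))/\xi$, and choose $(\dot Y,\dot\sigma)$ in (4.4) so that $\dot F=-\dot A-f(0)$. Consequently $\{f:(0,f)\in\operatorname{Ran}\mathcal M\}$ is a proper closed subspace of $X_\Omega$.

By Mergelyan's theorem on $Z(\Omega)$, real polynomials in $Z$ are dense in $X_\Omega$. The factor $G_w^{\gamma-1}\kappa$ does not vanish on $\Omega$. We can therefore choose $h_2$ with $(0,R_\theta)\notin\operatorname{Ran}\mathcal M$.

*Injectivity.* With this choice, (4.6) forces $\dot\theta=0$. Suppose that $\dot G=O(\xi^j)$ at the origin for some $j\ge0$. Then $\dot A=O(\xi^{j+1})$ and $\dot F=\xi\dot G-\dot A=O(\xi^{j+1})$. Hence $\dot Y=2(\dot F/F_0)'=O(\xi^j)$. Since $R_G\ne0$ at the origin, the second equation in (4.6) gives $\dot G=O(\xi^{j+1})$.

By induction and analyticity, $\dot G=0$ on $\Omega$. Then $\dot A,\dot F,\dot Y$ vanish there, and $\dot\sigma=0$. On the real intervals $\rho\le|\xi|\le1$, (4.4) and (4.6) form a regular homogeneous linear ODE for $(\dot A,\dot F)$. Therefore $\dot z=0$. ∎

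### Proof of Proposition 3

By the compactness of (4.5), $L_d$ is a compact perturbation of the invertible triangular map
$$\dot z\mapsto\big(\dot G,\ \dot Y+Q_G\dot G-\mathcal T_d(P_G\dot G),\ \dot\sigma,\ \dot\theta\big).$$
So $L_d$ is Fredholm of index zero.

We claim that $\|\dot z\|\le C\|L_d\dot z\|$ for all large $d$, with $C$ independent of $d$. Otherwise there are $d_j\to\infty$ and $\|\dot z_j\|=1$ with $L_{d_j}\dot z_j\to0$. Along a subsequence, $\dot\sigma_j$, $\dot\theta_j$ and the quantities (4.5) converge. By Lemma 6, the first component of $L_{d_j}\dot z_j$ shows that $\dot G_j$ converges in $X$. The second component then shows that $\dot Y_j$ converges. The limit is a unit vector in $\ker L_\infty$, contradicting Lemma 7.

Thus $D\mathcal F_{d,\varepsilon}(z_0)$ has a uniformly bounded inverse when $1/d$ and $\varepsilon$ are small. Fix a sufficiently small ball about $z_0$. By the uniform $C^2$ bound and (4.3), the map
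$$z\mapsto z-D\mathcal F_{d,\varepsilon}(z_0)^{-1}\mathcal F_{d,\varepsilon}(z)$$
is a contraction of this ball into itself whenever $1/d\le1/C_0$ and $\varepsilon\le1/C_0$, for a suitable $C_0$. We take the ball so small that (2.2) and $A<0<F$ on $[-1,1]$ hold throughout it. Lemma 4 applies to the fixed point. ∎

## 5. Proof of Theorem 1

### The Hamiltonian and the local solution

Let $n=\lfloor d/2\rfloor$ and apply Proposition 3 in $\mathbb R^{2n}$. If $d$ is odd, extend $\mathcal H$ by formula (2.1) with $E=\operatorname{diag}(I_n,-I_n,0)$. This extension is even in $p_d$, so the solution, taken independent of $x_d$, remains a solution. Denote it by $(u^\circ,m^\circ)$.

Let $\vartheta$ be smooth, with $\vartheta=0$ on $[0,1]$ and $\vartheta=1$ on $[2,\infty)$. Set
$$H=H_0+\vartheta(|p|)(\mathcal H-H_0).$$
We have $|D\zeta|\le C/|p|$ and $\|D^2\zeta\|_{\rm op}\le C/|p|^2$ with absolute constants. By (2.2),
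$$\|D^2(H-H_0)\|_{\rm op}\le C(\gamma)\delta_0|p|^{\gamma-2}\quad\text{for }|p|\ge1.$$
In this region $D^2H_0\ge\min(1,\gamma-1)|p|^{\gamma-2}I$. So (1.2) holds if $\delta_0=\delta_0(\gamma,\delta)$ is small. Near $\Sigma$ we have $|Du^\circ|>2$, so $(u^\circ,m^\circ)$ solves (1.3) there, off $\Sigma$.

Put $s=\gamma'/\alpha\le\gamma'd/C_*$. Increasing $C_*$, we may assume
$$n>s+\gamma'+1.\tag{5.1}$$
With $J^\circ=Dm^\circ+m^\circ D\mathcal H(Du^\circ)$, we have near $\Sigma$
$$m^\circ\asymp r^{-s},\qquad |Du^\circ|\asymp r^{1-\gamma'},\qquad |u^\circ|\le Cr^{-\gamma'},\qquad |J^\circ|\le Cr^{-1-s}.\tag{5.2}$$
By (5.1), the energy in (a) is finite, and the integrals of $|Du^\circ|$ and $|J^\circ|$ over $\{r=r_1\}$ tend locally to zero as $r_1\to0$. The equations therefore hold in distributions across $\Sigma$.

### Extension to the torus

We work in $\mathbb T^{2n}$ and add a dummy variable if $d$ is odd. Let $0\le\psi\le1$ be a cutoff equal to $1$ near the origin, with support so small that $\int\psi m^\circ<1$. Put
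$$u_*=\psi u^\circ,\qquad m_*=\psi m^\circ+c_1(1-\psi),\tag{5.3}$$
where $c_1>0$ is chosen so that $\int m_*=1$. Then $\inf m_*>0$.

The field $J^\circ$ is divergence free and homogeneous of degree $-1-s$. Therefore
$$(J_*)_i=\frac1{2n-2-s}\sum_{j=1}^{2n}\partial_j\big[\psi\,(x_jJ_i^\circ-x_iJ_j^\circ)\big]$$
equals $J_i^\circ$ near the origin. By antisymmetry, $\operatorname{div}J_*=0$. Define
$$b=\frac{J_*-Dm_*}{m_*}-DH(Du_*),\qquad V=-\Delta u_*+H(Du_*)+b\cdot Du_*-m_*^\alpha.$$
Both vanish near $\Sigma$, so both are smooth on the torus. By construction, $(u_*,m_*)$ solves (E) with $\lambda=0$ and $\mathbf H=H+b\cdot p-V$.

### Nonexistence of classical solutions

We use the Lasry–Lions identity, in a form that also serves in Section 6. Let $\mathbf H-H$ be affine in $p$. Write $J=Dm+m\mathbf H_p(Du)$, and define $\bar J$ likewise. Suppose that
$$\begin{aligned}-\partial_tu-\Delta u+\mathbf H(Du)&=m^\alpha+W,&\quad \partial_tm&=\operatorname{div}J,\\ -\partial_t\bar u-\Delta\bar u+\mathbf H(D\bar u)&=\bar m^\alpha,&\quad \partial_t\bar m&=\operatorname{div}\bar J+\varrho.\end{aligned}$$
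For $v=u-\bar u$ and $\mu=m-\bar m$, direct calculation gives
$$\partial_t(v\mu)+\operatorname{div}\big(\mu Dv-v(J-\bar J)\big)=-\mathfrak d-W\mu-v\varrho.\tag{5.4}$$
Here
$$\mathfrak d=(m^\alpha-\bar m^\alpha)\mu+m\,\mathcal B(D\bar u,Du)+\bar m\,\mathcal B(Du,D\bar u),$$
with $\mathcal B(p,q)=H(p)-H(q)-DH(q)\cdot(p-q)$. Each of the three terms of $\mathfrak d$ is nonnegative.

Suppose that $(u,m)$ is classical and that $(\bar u,\bar m)=(u^\circ,m^\circ)$ near $\Sigma$. By (5.2), $\mathfrak d$ and $v\mu$ are integrable, and the flux in (5.4) through $\{r=r_1\}$ is $O(r_1^{2n-2-s-\gamma'})$. This tends to zero by (5.1). We may therefore integrate (5.4) with no contribution from $\Sigma$.

For a classical solution of (E), take $(\bar u,\bar m)=(u_*,m_*)$, $W=-\lambda$ and $\varrho=0$. Since $\int\mu=0$, we obtain $\int\mathfrak d=0$. Hence $m=m_*$ almost everywhere, which is impossible because $m_*$ is unbounded. This proves (b).

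The same argument in $B$, where $v=\mu=0$ on $\partial B$, completes the proof of (a). ∎

## 6. Proof of Theorem 2

We relabel the time interval as $[-T,T]$. Assume for contradiction that (P), with the given initial and terminal data, has a classical solution for every smooth $V$. Constants below may depend on $d$, $T$ and the fixed data.

### Step 1. A singular reference pair

Take $(u_*,m_*)$ from (5.3), and let $\mathcal Lm=\Delta m+\operatorname{div}(m\,DH(Du_*))$. For $j\ge1$, the functions $\mathcal L^jm_*$ are smooth, have mean zero, and vanish in a fixed neighbourhood of $\Sigma$. As in Borel's lemma, put
$$\bar u=u_*,\qquad \bar m=m_*+\sum_{j\ge1}\psi_0(t/\epsilon_j)\frac{t^j}{j!}\mathcal L^jm_*,$$
where $\psi_0\in C_c^\infty(\mathbb R)$ equals $1$ near $0$. Choose the $\epsilon_j$ so small that the series converges in $C^\infty$ and $\inf\bar m>0$. Then
$$\bar V=-\Delta\bar u+H(D\bar u)-\bar m^\alpha,\qquad \varrho=\partial_t\bar m-\mathcal L\bar m$$
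are smooth. The residual $\varrho$ has spatial mean zero and vanishes to infinite order at $t=0$. By (5.1), the functions $\bar u$, $D\bar u$, $\bar m$ and $|D\bar u|^{\gamma-1}$ belong to $L^2(\mathbb T^d)$, uniformly in time.

### Step 2. Energy estimates

For smooth $W$, let $(u,m)=(u^W,m^W)$ be a classical solution with $V=\bar V+W$. We use the notation of (5.4). Note that $\int\mu\,dx=0$ at every time.

Put $\Theta=(1+|Du|+|D\bar u|)^{\gamma-2}$. Since $\alpha\ge1$, we have $(m^\alpha-\bar m^\alpha)\mu\ge\bar m^{\alpha-1}\mu^2$. Since $\gamma\ge2$ and $D^2H\asymp(1+|p|)^{\gamma-2}I$, it follows that
$$\mathfrak d\ge c_0\big(\mu^2+(1+m)\Theta|Dv|^2\big),\qquad \Theta\ge1.$$
By Poincaré's inequality, there is a constant $C_1$ such that
$$\mathcal E(t):=\int\big(\mathfrak d+v\varrho+C_1\varrho^2\big)\,dx\ \ge\ \int\big(\tfrac12\mathfrak d+\varrho^2\big)\,dx.\tag{6.1}$$
Set $\varphi(t)=\int v\mu\,dx$ and $\omega(t)=C_1\int_{-t}^t\int\varrho^2$. Integrating (5.4) gives
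$$\Psi(t):=\int_{-t}^t\Big(\mathcal E+\int W\mu\,dx\Big)=\varphi(-t)-\varphi(t)+\omega(t).\tag{6.2}$$

We also need the flux estimate
$$\|m\,DH(Du)-\bar m\,DH(D\bar u)\|_{L^1(\mathbb T^d)}\le C(\mathcal E^{1/2}+\mathcal E).\tag{6.3}$$
To prove it, put $a=(1+|D\bar u|)^{\gamma-2}\in L^2$. The integrand is at most
$$|\mu||DH(D\bar u)|+Cm\,a|Dv|+Cm\Theta|Dv|^2.$$
The first and third terms contribute $C\mathcal E^{1/2}$ and $C\mathcal E$. Since $a\le\Theta$, the second contributes at most
$$C\Big(\int ma\Big)^{1/2}\mathcal E^{1/2}\le C(1+\|\mu\|_2)^{1/2}\mathcal E^{1/2}.$$
This proves (6.3).

Next we show that
$$\Psi(T/2)\le C\quad\text{for every smooth }W\text{ supported in }\{|t|\le T/2\},\tag{6.4}$$
with $C$ independent of $W$. Let the superscript $0$ refer to the solution with $W=0$, and put $\widehat\varphi=\int(u-u^0)(m-m^0)\,dx$. This function vanishes at $\pm T$. By (5.4), it is nonincreasing on $[-T,-T/2]$ and on $[T/2,T]$. Hence $\widehat\varphi(-t)\le0\le\widehat\varphi(t)$ for $t\in[T/2,T]$. Moreover,
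$$|\varphi-\widehat\varphi|=\Big|\int\big(v\mu^0+v^0\mu-v^0\mu^0\big)\,dx\Big|\le C(1+\mathcal E^{1/2}).$$
On $[T/2,T]$ we have $\Psi'(t)=\mathcal E(t)+\mathcal E(-t)\ge0$. So (6.2) yields $\Psi\le C(1+\sqrt{\Psi'})$ there. If $\Psi(T/2)>2C$, then $\Psi'\ge\Psi^2/(4C^2)$ on this interval, and integration gives $\Psi(T/2)\le8C^2/T$. This proves (6.4).

### Step 3. A monotone feedback

Let $\mathscr H=L^2((-T,T)\times\mathbb T^d)$, with norm $\|\cdot\|$. For $j\ge1$, put $t_j=2^{-j}T$ and $N_j=4^j$. We use three operators:

- multiplication by $\chi_j(t)=\chi_0(t/t_j)$, where $\chi_0\not\equiv0$ is smooth, even, compactly supported in $\{1/2<|t|<1\}$, and takes values in $[0,1]$;
- the projection $\Pi_j$ onto the spatial Fourier modes $|k|\le N_j$;
- convolution $M_j$ in time with the Gaussian of standard deviation $N_j^{-2d-12}$.

The operator
$$\mathcal K_j=N_j^2\,\chi_jM_j\chi_j\Pi_j$$
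is bounded, self-adjoint and nonnegative on $\mathscr H$. All its scales are exponential in $j$. So for each $k$ there is $C_k$ with
$$\|\mathcal K_jf\|_{C^k}\le(C_k)^j\|\chi_jf\|.\tag{6.5}$$

For smooth $W,W'$, identity (5.4) gives
$$\iint|m^W-m^{W'}|^{1+\alpha}\le-\iint(W-W')(m^W-m^{W'}).$$
Thus $W\mapsto-m^W$ is single-valued, monotone, and Hölder continuous in the norm of $\mathscr H$. It extends to $\mathscr H$ with the same properties.

Fix $l\ge1$ and let $\mathcal K=\sum_{j\le l}\mathcal K_j$. The map
$$y\mapsto y-\mathcal K^{1/2}\big(m^{\mathcal K^{1/2}y}-\bar m\big)$$
is continuous and strongly monotone on $\mathscr H$. By the Minty–Browder theorem, it has a zero $y$. Then $W_l=\mathcal K^{1/2}y$ satisfies
$$W_l=\sum_{j\le l}\mathcal K_j\big(m^{W_l}-\bar m\big).\tag{6.6}$$
In particular, $W_l$ is smooth and supported in $\{|t|\le T/2\}$.

### Step 4. Decay, uniformly in $l$

Take $W=W_l$ and put $I_j=\Psi(t_j)$. By (6.6),
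$$I_j=\int_{-t_j}^{t_j}\mathcal E+\sum_{j\le i\le l}\langle\mathcal K_i\mu,\mu\rangle.$$
All terms are nonnegative, and $I_j\le I_1\le C$ by (6.4).

Fix $j\le l$ and put $g=\chi_j\Pi_j\mu$. Then $\|g\|\le CI_j^{1/2}$. The equation
$$\partial_t\mu=\Delta\mu+\operatorname{div}\big(m\,DH(Du)-\bar m\,DH(D\bar u)\big)-\varrho,$$
together with (6.1), (6.3) and $\|\Pi_j\|_{L^1\to L^2}\le CN_j^{d/2}$, gives
$$\|\partial_tg\|_{L_t^1L_x^2}\le CN_j^{d+2}I_j^{1/2}.$$
Time translations satisfy $\|g(\cdot+t)-g\|\le|t|^{1/2}\|\partial_tg\|_{L^1_tL^2_x}$. Hence $\|M_jg-g\|\le CN_j^{-4}I_j^{1/2}$, and
$$N_j^2\|M_jg-g\|\,\|g\|\le CN_j^{-2}I_j.\tag{6.7}$$

For $t_{j+1}\le|t|\le t_j$, we have $\int W\mu\,dx=N_j^2\int g\,M_jg\,dx$. By (6.7), we may replace $M_jg$ by $g$ with an error at most $CN_j^{-2}I_j$ in $L^1_t$. This gives
$$N_j^2\|g\|^2\le CI_j,\qquad \Psi(t)\ge I_{j+1}-CN_j^{-2}I_j\quad\text{for }t\in[t_{j+1},t_j].\tag{6.8}$$

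Split $\mu$ into low and high spatial frequencies. Since it has mean zero,
$$\int\chi_j|\varphi|\,dt\le CI_j^{1/2}\big(\|g\|+N_j^{-1}\|\chi_j\mu\|\big)\le CN_j^{-1}I_j.$$
Now multiply (6.2) by $\chi_j$ and integrate over $t>0$. Using (6.8) and $\int\chi_j\asymp2^{-j}$, we obtain
$$I_{j+1}\le C2^{-j}I_j+\omega(t_j),\qquad 1\le j\le l.$$

The function $\omega$ vanishes to infinite order at $0$, and $C2^{-j}\to0$. Induction therefore gives, for every $k$,
$$I_j\le C_k'\,2^{-kj},\qquad 1\le j\le l,\tag{6.9}$$
with $C_k'$ independent of $j$ and $l$.

### Step 5. The contradiction

By (6.5), (6.6) and (6.9), the sequence $W_l$ is bounded in every $C^k$. A subsequence converges to a smooth function $W$. By Step 3, $m^{W_l}\to m^W$ in $\mathscr H$ along this subsequence. Passing to the limit in (6.9) with $k=2$ gives
$$\int_{-t_j}^{t_j}\int|m^W-\bar m|^2\le C4^{-j}\quad\text{for all }j.$$

By assumption $m^W$ is classical, so it is bounded by some constant $M$. Near $\Sigma$, the function $\bar m=m^\circ$ is independent of time, and it exceeds $M+1$ on a set of positive measure. The left side is therefore at least a positive constant times $2^{-j}$. This is a contradiction for large $j$. ∎
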